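\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Lipschitz bounds for double-phase orthotropic functionals]
{A short proof of Lipschitz regularity for\\ double-phase orthotropic functionals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Almi, Leone and Manzo that local minimizers of
\[
\sum_{i=1}^n\int_\Omega\big(|u_{x_i}|^p+a(x)|u_{x_i}|^q\big)\,dx
\]
are locally Lipschitz, with an $L^\infty$--$L^p$ gradient estimate, whenever
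$0\le a\in W^{1,\frac{n}{1-\alpha}}$, $2\le p\le q$ and $\frac qp<1+\frac\alpha n$.
We apply the ordinary Caccioppoli inequality to the directional derivatives
$u_{x_k}\pm u_{x_j}/t$, where $t$ is the power in the test function, and then run one
Moser iteration on a fixed ball.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns gradient bounds for the functional
\begin{equation}\label{e:F}
\cF_0[u,\Omega]=\sum_{i=1}^n\int_\Omega\big(|u_{x_i}|^p+a(x)|u_{x_i}|^q\big)\,dx ,
\end{equation}
where $\Omega\subset\R^n$ is open and bounded, $n\ge2$, $2\le p\le q$ and $a\ge 0$.
Two separate obstacles stand in the way of such bounds.

The first is the \emph{orthotropic structure}. If $p>2$, ellipticity in the direction
$x_i$ is lost wherever $u_{x_i}=0$, however large $|\nabla u|$ is. For $a\equiv0$,
Lipschitz regularity was obtained in \cite{BBJ} when $n=2$ or $p\ge4$, and by Bousquet,
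Brasco, Leone and Verde \cite{BBLV} for all $n$ and all $p\ge2$. A proof by viscosity
methods is due to Demengel \cite{Dem}. The method of \cite{BBLV}, recently extended to
Orlicz growth in \cite{LOS1}, rests on a family of Caccioppoli inequalities mixing two
partial derivatives, and on an induction which moves powers from one derivative to the
other.

The second is the \emph{double phase structure}, which goes back to Zhikov and may
produce the Lavrentiev phenomenon if $q/p$ is large \cite{ELM,Zh}. For the isotropic
counterpart of \eqref{e:F} with $a\in C^{0,\alpha}$, Colombo and Mingione \cite{CM}
proved gradient regularity in the range $\frac qp<1+\frac\alpha n$. The same range
appears in \cite{EMM} for integrands with Sobolev dependence on $x$. In our case the
Sobolev assumption reads
\begin{equation}\label{e:a}
0\le a\in W^{1,r}(\Omega),\qquad r=\frac{n}{1-\alpha},\qquad \alpha\in(0,1],
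\end{equation}
where $r=\infty$ if $\alpha=1$. Minimality is understood as follows.

\begin{defn}
We call $U\in W^{1,p}(\Omega)$ a local minimizer of \eqref{e:F} if $\cF_0[U,\Omega]$ is
finite and $\cF_0[U,\Omega']\le\cF_0[v,\Omega']$ whenever $\Omega'\Subset\Omega$ is open
and $v\in U+W^{1,p}_0(\Omega')$.
\end{defn}

Our purpose is to give a simpler proof of the main theorem of Almi, Leone and Manzo
\cite[Theorem 1.2]{ALM}.

\begin{thm}[Lipschitz regularity]\label{t:main}
Assume \eqref{e:a}, $2\le p\le q$ and $\frac qp<1+\frac\alpha n$. Every local minimizer
$U$ of \eqref{e:F} is locally Lipschitz, and on each ball $B_R\Subset\Omega$
\begin{equation}\label{e:main}
\|\nabla U\|_{L^\infty(B_{R/3})}\le C\left(\int_{B_R}|\nabla U|^p\,dx+1\right)^{\Theta/p},
\end{equation}
with $C=C(n,p,q,\alpha,R,\|a\|_{W^{1,r}(\Omega)})$ and $\Theta=\Theta(n,p,q,\alpha)$.
\end{thm}

The proof also provides a closed formula for the exponent, see \eqref{e:theta}. For
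$n\ge3$ it is
\[
\Theta=\frac{\alpha p}{\alpha p-n(q-p)} .
\]

Let us describe the argument. Let $u$ solve a regularized problem. At points where
$u_{x_k}$ is the largest partial derivative, we can count on ellipticity only in the
direction $x_k$. Thus the usual Caccioppoli inequality for a directional derivative $v$
of $u$ controls $|v|^t|u_{x_k}|^{p-2}v_{x_k}^2$ there. To estimate $u_{x_kx_j}$ one
would like to take $v=u_{x_j}$, but then the weight $|v|^t$ may vanish. We take instead
\[
v^\pm=u_{x_k}\pm\frac1t\,u_{x_j},\qquad\text{so that}\qquad
u_{x_kx_j}=\frac t2\,\big(v^+_{x_k}-v^-_{x_k}\big).
\]
Since $(1\pm\frac1t)^t$ stays between $\frac14$ and $3$ for $t\ge2$, at these points both
weights $|v^\pm|^t$ are comparable to $|u_{x_k}|^t$, \emph{uniformly in $t$}. The
degeneracy therefore costs only a factor $t^2$, which is harmless in Moser's iteration
\cite{Mo}.

Recovering a mixed derivative from two nearby directional derivatives is a device that
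already appears in the recent work of Lee, Ok and Stroffolini
\cite[Proposition 3.7]{LOS2}, and theirs is the closest argument to ours that we know.
They use it on level sets, to prove $C^{1,\alpha}$ regularity for solutions of autonomous
orthotropic equations which are assumed to be Lipschitz. Related estimates for truncated
directional derivatives are in \cite{GLWZ}. Both papers take the Lipschitz bound from
\cite{BB,BBLV}. What we observe here is that a tilt of size $1/t$, matched to the power
$t$, yields the Lipschitz bound itself.

This observation (Proposition~\ref{p:tilt}) replaces the mixed Caccioppoli inequalities
and the induction of \cite[Proposition 4.2, Corollary 4.3, Proposition 4.4]{ALM}. The
rest of the proof is shortened by two familiar tools. First, we approximate the
$q$-phase from below, as is often done for $(p,q)$-growth (see e.g.\ \cite{CGM}). Then
$U$ is itself a competitor in the approximating problems, and no lemma on the Lavrentiev
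phenomenon is required. Second, we localize with powers of a single cut-off function.
With the right exponents the iteration ends directly at the $L^p$ norm, so the two
interpolation and absorption arguments of \cite[Proposition 5.1]{ALM} disappear. The
only regularity result for elliptic equations that we quote is the classical
Lemma~\ref{l:classical}. The higher integrability statement \cite[Theorem 1.1]{ALM} for
H\"older weights is a separate result, which we neither use nor revisit.

\medskip
\noindent{\bf Outlook.}
The bound on $q/p$ enters only once, as the positivity of the number $\kappa$ in
\eqref{e:theta}. This fails when $\frac qp=1+\frac\alpha n$, while for $p<2$ the upper
bound in \eqref{e:ell} fails. These two cases, raised in \cite{ALM}, are not treated here.

\section{Preliminaries}

From now on the hypotheses of Theorem~\ref{t:main} are in force. We fix a local minimizer
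$U$ and a ball $B_R\Subset\Omega$, and we write $B:=B_{R/2}$. All balls are concentric,
and integrals and norms are taken over $B$ unless otherwise indicated. The letter $C$
denotes constants $\ge1$ depending only on $n,p,q,\alpha,R$ and $\|a\|_{W^{1,r}(\Omega)}$.
In particular, $C$ never depends on the parameters $\eps,t,\gamma,s$ introduced below.
By Morrey's embedding, $a$ is uniformly continuous on $B_R$ and $a\le C$ there.

\subsection{An auxiliary lemma}
We need the following textbook fact on nondegenerate equations with standard growth (see
\cite[Chapter 8]{Giu} or \cite[Chapter 4]{LU}). It is used only qualitatively, to justify
the computations.

\begin{lem}\label{l:classical}
Let $p\ge2$ and $V(z):=(1+|z|^2)^{1/2}$. Suppose that
$\cA=\cA(x,z)\in C^1(B\times\R^n;\R^n)$ satisfies, for some $0<\nu\le L$ and all
$\xi\in\R^n$,
\[
|\cA|+|D_x\cA|+V|D_z\cA|\le LV^{p-1},\qquad
\langle D_z\cA\,\xi,\xi\rangle\ge\nu V^{p-2}|\xi|^2 .
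\]
Then each weak solution $u\in W^{1,p}(B)$ of $\operatorname{div}\cA(x,\nabla u)=0$ lies
in $W^{1,\infty}_{loc}(B)\cap W^{2,2}_{loc}(B)$.
\end{lem}

\subsection{Approximation}
Let $0<\eps<\min\{1,R/2\}$. Define the even convex function $g_\eps\in C^2(\R)$ by
\[
g_\eps(0)=g_\eps'(0)=0,\qquad g_\eps''(\tau)=q(q-1)\min\{|\tau|,1/\eps\}^{q-2},
\]
with the convention $0^0=1$. Then $g''_\eps$ is bounded, and
\begin{equation}\label{e:g}
g_\eps''(\tau)\le q(q-1)|\tau|^{q-2},\qquad |g_\eps'(\tau)|\le q|\tau|^{q-1},\qquad
0\le g_\eps(\tau)\uparrow|\tau|^q\ \text{ as }\eps\downarrow0 .
\end{equation}
Let $\omega$ be the modulus of continuity of $a$ on $B_R$, let $\varrho_\eps$ be a
standard mollifier of radius $\eps$, and put
$a_\eps:=(a-\omega(\eps))_+*\varrho_\eps\in C^\infty(\overline B)$. Then
\begin{equation}\label{e:aeps}
(a-2\omega(\eps))_+\le a_\eps\le a\ \text{ in }B,\qquad
\|\nabla a_\eps\|_{L^r}\le\|\nabla a\|_{L^r(B_R)} .
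\end{equation}
The integrand
\[
F_\eps(x,z):=\sum_{i=1}^n\big(|z_i|^p+a_\eps(x)g_\eps(z_i)\big)+\eps V(z)^p
\]
is strictly convex in $z$ and has $p$-growth. Hence $\int F_\eps(x,\nabla v)\,dx$ has a
unique minimizer $u^\eps$ in $U+W^{1,p}_0(B)$, and
\begin{equation}\label{e:EL}
\operatorname{div}\nabla_zF_\eps(x,\nabla u^\eps)=0\qquad\text{weakly in }B .
\end{equation}
Since $p\ge2$ and $g_\eps''$ is bounded, Lemma~\ref{l:classical} applies to
$\cA=\nabla_zF_\eps$, with $\nu=\eps$ and with $L$ depending on $\eps$. Thus
$u^\eps\in W^{1,\infty}_{loc}(B)\cap W^{2,2}_{loc}(B)$. We abbreviate
\[
P(v):=\sum_{i=1}^n\int|v_{x_i}|^p\,dx .
\]

\begin{prop}\label{p:approx}
Along some sequence $\eps\to0$, we have $u^\eps\rightharpoonup U$ in $W^{1,p}(B)$ and
$\limsup P(u^\eps)\le P(U)$.
\end{prop}

\begin{proof}
Set $Q(v):=\sum_i\int a|v_{x_i}|^q\,dx$ and
$Q_\eps(v):=\sum_i\int a_\eps g_\eps(v_{x_i})\,dx$, so that $0\le Q_\eps\le Q$.
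Comparing $u^\eps$ with $U$ gives
\begin{equation}\label{e:compare}
P(u^\eps)+Q_\eps(u^\eps)\le P(U)+Q(U)+\eps\int V(\nabla U)^p\,dx .
\end{equation}
Therefore, along a sequence, $u^\eps$ converges weakly in $W^{1,p}(B)$ to some
$\bar u\in U+W^{1,p}_0(B)$. Fix a small $\delta>0$. For $\eps\le\delta$ we have
$a_\eps g_\eps\ge ag_\delta-2\omega(\eps)g_\delta$, and
$\int g_\delta(u^\eps_{x_i})\,dx$ stays bounded because $g_\delta$ grows quadratically.
By weak lower semicontinuity of convex integrals,
\[
\liminf Q_\eps(u^\eps)\ge\sum_{i=1}^n\int a\,g_\delta(\bar u_{x_i})\,dx ,
\]
and the right-hand side increases to $Q(\bar u)$ as $\delta\downarrow0$. Together with
\eqref{e:compare}, this yields
\[
P(\bar u)+Q(\bar u)\le\limsup P(u^\eps)+Q(\bar u)\le P(U)+Q(U)<\infty .
\]
By strict convexity, $U$ is the only minimizer of $P+Q$ in $U+W^{1,p}_0(B)$. So
$\bar u=U$, and we conclude by subtracting $Q(U)$.
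\end{proof}

\section{Local energy estimates}

In this section $\eps$ is fixed and $u:=u^\eps$. We set
\[
\cU:=\max\{1,|u_{x_1}|,\dots,|u_{x_n}|\}\in W^{1,2}_{loc}(B)\cap L^\infty_{loc}(B).
\]
The matrix $A(x):=D^2_zF_\eps(x,\nabla u(x))$ is symmetric and positive definite, and we
write $|\xi|_A:=\langle A\xi,\xi\rangle^{1/2}$. From \eqref{e:g}, \eqref{e:aeps} and
$2\le p\le q$ we get
\begin{equation}\label{e:ell}
\sum_{i=1}^n|u_{x_i}|^{p-2}\xi_i^2\le|\xi|_A^2\le C\,\cU^{q-2}|\xi|^2
\qquad\text{for all }\xi\in\R^n .
\end{equation}
Throughout the section, $\zeta\ge0$ is a Lipschitz function with compact support in $B$,
and
\[
H_\zeta:=|\nabla\zeta|+\zeta|\nabla a_\eps| .
\]
We begin with the usual Caccioppoli inequality, written for an arbitrary direction.

\begin{lem}\label{l:cac}
Let $e\in\R^n$ with $|e|\le2$, let $v:=\langle\nabla u,e\rangle$, and let $t\ge2$. Then
\begin{equation}\label{e:cac}
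\int|v|^t\,|\nabla v|_A^2\,\zeta^2\,dx\le C\int|v|^t\,\cU^{2q-p}H_\zeta^2\,dx .
\end{equation}
\end{lem}

\begin{proof}
By the chain rule, the vector field in \eqref{e:EL} belongs to $W^{1,2}_{loc}$.
Differentiating it along $e$, we find
\[
\operatorname{div}(A\nabla v+b)=0\ \text{ weakly in }B,\qquad
b_i:=\langle\nabla a_\eps,e\rangle\,g_\eps'(u_{x_i}).
\]
As $A$, $b$ and $v$ are locally bounded, we may test with
$\frac1{t+1}|v|^tv\,\zeta^2\in W^{1,2}(B)$. With $X:=\zeta|\nabla v|_A$, this gives
\begin{equation}\label{e:tested}
\int|v|^tX^2\,dx=-\int|v|^t\Big(\frac{2\zeta v}{t+1}\langle A\nabla v,\nabla\zeta\rangle
+\zeta^2\langle b,\nabla v\rangle+\frac{2\zeta v}{t+1}\langle b,\nabla\zeta\rangle\Big)dx .
\end{equation}
Note that $|v|\le C\,\cU$, that $\cU^{q/2}\le\cU^{q-p/2}$, and that
$|g'_\eps(u_{x_i})|\le q\,\cU^{q-p/2}|u_{x_i}|^{(p-2)/2}$ by \eqref{e:g}. Hence, if
$Z:=C\,\cU^{q-p/2}H_\zeta$ with $C$ large enough, the upper and the lower bound in
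\eqref{e:ell} give, respectively,
\[
|v|\,|\nabla\zeta|_A\le Z\qquad\text{and}\qquad
\zeta\,|\langle b,\xi\rangle|\le Z\,|\xi|_A\quad\text{for all }\xi\in\R^n .
\]
So the three terms in parentheses in \eqref{e:tested} are bounded in absolute value by
$XZ$, $XZ$ and $Z^2$. Since $2XZ+Z^2\le\frac12X^2+3Z^2$, we obtain
$\int|v|^tX^2\,dx\le6\int|v|^tZ^2\,dx$, which is \eqref{e:cac}.
\end{proof}

The next step removes the degeneracy.

\begin{prop}\label{p:tilt}
For every real $\gamma\ge p$,
\begin{equation}\label{e:energy}
\|\nabla(\zeta\,\cU^\gamma)\|_{L^2}\le C\gamma^2\,\|\cU^{\gamma+q-p}H_\zeta\|_{L^2}.
\end{equation}
\end{prop}

\begin{proof}
Let $t:=2\gamma-p\ge2$. Fix $j,k\in\{1,\dots,n\}$, possibly equal, and set
\[
E_k:=\{x\in B:\ \cU=|u_{x_k}|\},\qquad v^\pm:=u_{x_k}\pm\frac1t\,u_{x_j}.
\]
Since $|u_{x_j}|\le\cU$ and $|u_{x_k}|\le\cU$, we have
\begin{align}
|v^\pm|^t&\le(1+1/t)^t\,\cU^t\le3\,\cU^t&&\text{in }B,\label{e:up}\\
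|v^\pm|^t&\ge(1-1/t)^t\,\cU^t\ge\tfrac14\,\cU^t&&\text{in }E_k.\label{e:low}
\end{align}
Two Sobolev functions have the same gradient a.e.\ on the set where they coincide. Thus
$\nabla\cU=0$ a.e.\ outside $E_1\cup\dots\cup E_n$, because $\cU=1$ there, while
\[
|\cU_{x_j}|=|u_{x_kx_j}|=\frac t2\,\big|v^+_{x_k}-v^-_{x_k}\big|\qquad\text{a.e.\ in }E_k .
\]
By \eqref{e:low} and the lower bound in \eqref{e:ell}, it follows that a.e.\ in $E_k$
\[
\cU^{t+p-2}\,\cU_{x_j}^2
\le\frac{t^2}2\sum_\pm\cU^t\,|u_{x_k}|^{p-2}\,(v^\pm_{x_k})^2
\le2t^2\sum_\pm|v^\pm|^t\,|\nabla v^\pm|_A^2 .
\]
We multiply by $\zeta^2$, integrate over $E_k$, and apply Lemma~\ref{l:cac} to $v^+$ and
$v^-$. In view of \eqref{e:up},
\[
\int_{E_k}\cU^{2\gamma-2}\,\cU_{x_j}^2\,\zeta^2\,dx
\le Ct^2\int\cU^{t+2q-p}H_\zeta^2\,dx
\le C\gamma^2\int\cU^{2(\gamma+q-p)}H_\zeta^2\,dx .
\]
Summing over $j$ and $k$, we get
$\|\zeta\,\cU^{\gamma-1}\nabla\cU\|_{L^2}\le C\gamma\|\cU^{\gamma+q-p}H_\zeta\|_{L^2}$.
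This implies \eqref{e:energy}, because
$|\nabla(\zeta\,\cU^\gamma)|\le\gamma\,\zeta\,\cU^{\gamma-1}|\nabla\cU|+\cU^{\gamma+q-p}H_\zeta$.
\end{proof}

\section{Proof of Theorem~\ref{t:main}}

\subsection{The key estimate}
Let $\theta:=\frac\alpha n$ if $n\ge3$. If $n=2$, let $\theta$ be the midpoint of the
interval $(\frac qp-1,\frac\alpha2)$. In both cases $\theta>\frac qp-1\ge0$, and we define
\begin{equation}\label{e:theta}
\kappa:=p\theta-(q-p)>0,\qquad\Theta:=\frac{p\theta}\kappa .
\end{equation}

\begin{prop}\label{p:lip}
For every $0<\eps<\min\{1,R/2\}$,
\begin{equation}\label{e:lip}
\|\nabla u^\eps\|_{L^\infty(B_{R/3})}\le C\big(P(u^\eps)+1\big)^{\Theta/p}.
\end{equation}
\end{prop}

\begin{proof}
\noindent{\bf Step 1: a reverse H\"older inequality.}
Define $m$ and $\ell$ by
\[
\frac1m=\frac12-\frac1r=\frac12-\frac1n+\frac\alpha n,\qquad\frac1\ell=\frac1m-\theta .
\]
Then $2\le m<\ell<\infty$, and $\ell=\frac{2n}{n-2}$ if $n\ge3$. So $W^{1,2}_0(B)$ embeds
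into $L^\ell(B)$ for every $n\ge2$. Fix a Lipschitz function $\eta$ with compact support
in $B$ such that $0\le\eta\le1$, $\eta=1$ on $B_{R/3}$ and $|\nabla\eta|\le C$. For
$s\ge1$ and $\zeta=\eta^s$ we have
\[
H_\zeta\le s\,\eta^{s-1}\big(|\nabla\eta|+|\nabla a_\eps|\big),
\]
and the last factor has $L^r$ norm at most $C$ by \eqref{e:aeps}. Sobolev's inequality,
\eqref{e:energy} and H\"older's inequality therefore give, for $\gamma\ge p$,
\begin{equation}\label{e:sob}
\|\eta^s\,\cU^\gamma\|_{L^\ell}\le Cs\gamma^2\,\|\eta^{s-1}\,\cU^{\gamma+q-p}\|_{L^m}.
\end{equation}
For $s\ge s_0:=1+p/\kappa$ we choose $\gamma:=\kappa s+p/\ell$. Then $p\le\gamma\le Cs$,
and \eqref{e:theta} shows that $\gamma+q-p=\kappa(s-1)+p/m$. In terms of the bounded
function $w$ and the finite measure $\mu$ on $B$ given by
\[
w:=\eta\,\cU^\kappa,\qquad d\mu:=\cU^p\,dx ,
\]
inequality \eqref{e:sob} becomes
\begin{equation}\label{e:rh}
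\Big(\int w^{\ell s}\,d\mu\Big)^{1/\ell}\le Cs^3\Big(\int w^{m(s-1)}\,d\mu\Big)^{1/m}
\qquad\text{for all }s\ge s_0 .
\end{equation}

\noindent{\bf Step 2: iteration.}
Let $\chi:=\ell/m>1$ and $s_{h+1}:=\chi s_h+1$ for $h\ge0$. Explicitly,
\[
s_h=\sigma\chi^h-\frac1{\chi-1},\qquad\text{where}\quad\sigma:=s_0+\frac1{\chi-1}.
\]
Since $m(s_{h+1}-1)=\ell s_h$, inequality \eqref{e:rh} with $s=s_h$, raised to the power
$\chi^{-h}$, says that
\[
Y_{h+1}\le(Cs_h^3)^{\chi^{-h}}\,Y_h,\qquad\text{where}\quad
Y_h:=\Big(\int w^{m(s_h-1)}\,d\mu\Big)^{\frac1{m\chi^h}} .
\]
The series $\sum_h\chi^{-h}\log(Cs_h^3)$ converges, so $Y_h\le CY_0$ for all $h$. Let
$M:=\|w\|_{L^\infty}$, and note that $1\le M<\infty$. The number $Y_h$ is the norm of $w$
in $L^{m(s_h-1)}(\mu)$ raised to the power $(s_h-1)\chi^{-h}$, and this power tends to
$\sigma$. Hence $Y_h\to M^\sigma$, and
\[
M^\sigma\le CY_0\le CM^{s_0-1}\mu(B)^{1/m}.
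\]
Since $\sigma-s_0+1=\frac{\chi}{\chi-1}=\frac1{m\theta}$, we obtain
$M\le C\mu(B)^\theta$. This proves \eqref{e:lip}, because $\mu(B)\le|B|+P(u^\eps)$ and
$|\nabla u^\eps|\le\sqrt n\,\cU\le\sqrt n\,M^{1/\kappa}$ a.e.\ in $B_{R/3}$.
\end{proof}

\subsection{Main proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $\eps\to0$ in \eqref{e:lip} along the sequence of Proposition~\ref{p:approx}. The
$L^\infty$ norm is lower semicontinuous under weak convergence in $L^p$, so
\[
\|\nabla U\|_{L^\infty(B_{R/3})}\le\liminf\|\nabla u^\eps\|_{L^\infty(B_{R/3})}
\le C\big(P(U)+1\big)^{\Theta/p}.
\]
As $p\ge2$, we have $P(U)\le\int_{B_R}|\nabla U|^p\,dx$, and \eqref{e:main} follows. The
ball $B_R\Subset\Omega$ was arbitrary, hence $U$ is locally Lipschitz in $\Omega$.
\end{proof}

\end{document}
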